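\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\diag}{diag}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cM}{\mathcal{M}}
\def\endproof{\hfill$\square$}

\begin{document}
\title{A short proof of the Vasiu--Zink purity theorem for $p$-divisible groups and abelian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} Let $p$ be a prime and let $R$ be a regular local ring of mixed characteristic $(0,p)$. Vasiu and Zink gave a condition under which abelian schemes over the punctured spectrum of $R$ extend to $\Spec R$, as do $p$-divisible groups if $\dim R=2$. We prove their theorem in full, for all $p$, without classifying $p$-divisible groups or finite flat group schemes over $R$. In dimension $2$ we compare the lengths of two cokernels obtained from the Dieudonn\'e crystal. Higher dimensions follow from Krull's principal ideal theorem.

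\bigskip\noindent
{\bf Key words:} regular rings, group schemes, $p$-divisible groups, Dieudonn\'e crystals, abelian schemes, purity.

\bigskip\noindent
{\bf MSC 2020:} 11G10, 14F30, 14K10, 14L05, 14L15.

\section{Introduction}

Fix a prime $p$. We study the following local purity properties, named in \cite{VZ}, Definition 2.

\begin{df}\label{D1}
Let $(R,\fm)$ be a regular local ring with $\dim R\ge 2$, and put $U=\Spec R\setminus\{\fm\}$. The ring $R$ is quasi-healthy if every abelian scheme over $U$ has a unique extension to an abelian scheme over $\Spec R$. It is $p$-quasi-healthy if the same is true for $p$-divisible groups.
\end{df}

Both properties can fail in mixed characteristic, by an example of Raynaud and Gabber (see \cite{dJO}, Section 6). Our aim is a short proof of the following criterion, which is \cite{VZ}, Theorem 3.

\begin{thm}[Vasiu--Zink]\label{T1}
Let $k$ be an algebraically closed field of characteristic $p$, and let $R_0=W(k)[[T_1,T_2]]/(p-h)$, where
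\[
h\in (T_1,T_2)\quad\text{and}\quad h\notin (p,\,T_1^p,\,T_2^p,\,T_1^{p-1}T_2^{p-1}).
\]
Let $R$ be a regular local ring of mixed characteristic $(0,p)$ with $\dim R\ge 2$. Suppose that $R_0$ is a quotient of a complete regular local ring $\hat R$ which is faithfully flat over $R$ and satisfies $\dim\hat R=\dim R$. Then:

\medskip
{\bf (a)} If $\dim R=2$, then $R$ is $p$-quasi-healthy.

\smallskip
{\bf (b)} The ring $R$ is quasi-healthy.
\end{thm}

The hypothesis can be satisfied whenever $p\notin\fm^p$. For this, and for the applications to Shimura varieties and N\'eron models, see \cite{VZ}, Subsection 5.2 and Section 6.

The proof of (a) in \cite{VZ} uses Lau's classification \cite{L} of finite flat group schemes by Breuil modules, which in turn rests on Zink's theory of displays \cite{Z}. It continues with an analysis of annihilators by Weierstrass preparation and a d\'evissage to connected groups. For (b) in higher dimensions, an abelian scheme is lifted through infinitesimal thickenings, algebraized, and compared with the given one by the theorems of Tate and de Jong. Gabber and Vasiu \cite{GV} later extended (a) to all dimensions. This gives another proof of (b), but it takes the two-dimensional case from \cite{VZ}. We do not reprove their extension.

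Our proof of (a) uses the Dieudonn\'e crystal of \cite{BBM} only as a functor: over $R_0$ we need neither its full faithfulness nor a description of its image. A homomorphism of $p$-divisible groups gives a matrix with four blocks. For $p\ge3$, moving a factor $h$ from one corner to the opposite corner gives a second matrix, whose Frobenius twist is equivalent to the first modulo $(p,h^p)$. Two inequalities between lengths then show that the relevant cokernel vanishes. For $p=2$ one inequality suffices. In (b), the passage to higher dimensions becomes a one-paragraph lemma on morphisms to an arbitrary separated scheme (Lemma \ref{Le4}).

Several ideas come from earlier work. The closest is Vasiu's treatment \cite{V} of the unramified case, which combines Dieudonn\'e crystals, Raynaud's embedding theorem, and Faltings' results \cite{Fa} on filtered modules. Our argument for $p=2$ is a short form of it. Comparing the size of a module with that of its Frobenius pullback is a familiar device, cf. \cite{Fa}, Section II. An estimate similar to Step 2 of Lemma \ref{Le3} occurs in \cite{W}, Subsection 5.3, and that step plays the role of the annihilator lemmas of \cite{VZ}, Section 3. The ring $S$ below is the two-variable form of Breuil's ring \cite{Br}, and Lemma \ref{Le2} is standard, cf. \cite{Ki}, Lemma A.2. Proposition \ref{P3} adapts the graph argument of \cite{FC}, Chapter V, Section 6 and \cite{V}, Proposition 4.1. We run it at a single point of the graph, so that no compactification or properness is needed.

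Section 2 collects what we need about Dieudonn\'e crystals. Section 3 contains the length count. Parts (a) and (b) of Theorem \ref{T1} are proved in Sections 4 and 5. No result of \cite{VZ}, \cite{V}, \cite{GV}, or \cite{L} is used.

\section{Preliminaries}

Finite flat group schemes are commutative and of $p$-power order. If $\sigma$ is an endomorphism of a ring and $M$ is a module, then $M^{(\sigma)}$ is the base change of $M$ along $\sigma$. Two matrices are {\it equivalent} if they differ by invertible factors on the left and on the right.

Let $k$, $h$, and $R_0$ be as in Theorem \ref{T1}. Put
\[
W=W(k),\qquad \fS=W[[T_1,T_2]],\qquad E=p-h,\qquad \Lambda=k[[T_1,T_2]],
\]
and let $\eta\in\Lambda$ be the reduction of $E$. Thus $\eta\in(T_1,T_2)$ and
\begin{equation}\label{hyp}
\eta\notin (T_1^p,\,T_2^p,\,T_1^{p-1}T_2^{p-1}).
\end{equation}
The ring $R_0=\fS/E\fS$ is regular of dimension $2$ and mixed characteristic, and $R_0/pR_0=\Lambda/\eta\Lambda$. Let $\fm_0$ be its maximal ideal and $U_0$ its punctured spectrum.

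\subsection{A divided power thickening}

We define a surjection $S\to R_0$ with kernel $J$, and an endomorphism $\sigma$ of $S$ extending the Frobenius of $W$.

If $p=2$, then (\ref{hyp}) says that $\eta\notin(T_1,T_2)^2$. Hence $R_0/2R_0\cong k[[T]]$ and $R_0\cong W[[T]]$. We take $S=R_0$, $J=0$, and $\sigma(T)=T^2$.

If $p\ge3$, let $S$ be the $p$-adic completion of the subring $\sum_{n\ge0}\fS\,E^n/n!$ of $\fS[1/p]$. As $\fS/E^p\fS$ is $p$-adically complete and has no $p$-torsion, reduction modulo $E^p$ defines a homomorphism $S\to\fS/E^p\fS$ which kills $E^n/n!$ for $n\ge p$. It induces the surjection $S\to R_0$ and a surjection
\[
\pi:S\to\Lambda/\eta^p\Lambda.
\]
Define $\sigma$ on $\fS$ by $\sigma(T_i)=T_i^p$. Since $\sigma(E)\equiv E^p\bmod p\fS$, we have $\sigma(E)=pu$ with $u\in S$. So $\sigma$ extends to $S$, with $\sigma(E^n/n!)=u^np^n/n!$.

In both cases $S$ is a $p$-adically complete local $\fS$-algebra without $p$-torsion, $J$ has divided powers, and $\sigma$ lifts the Frobenius of $S/pS$. In particular $\sigma(J)\subset pS$. Setting the variables equal to zero gives a local homomorphism $\epsilon:S\to W$. For $p\ge3$ we have $\epsilon(u)=1$, so $u$ is a unit.

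\begin{lemma}\label{Le1}
Let $p\ge3$. For each $c\in J$ there is $c_1\in\Lambda$ such that
\[
\pi(c)=\eta c_1\quad\text{and}\quad \pi(\sigma(c)/p)=\pi(u)\,c_1^p\qquad\text{in }\Lambda/\eta^p\Lambda.
\]
\end{lemma}
{\bf Proof.} Put $I=p^2S+\sum_{n\ge p}\fS\,E^n/n!$. Then $S=\fS+I$, and $I$ maps into $p^2R_0$. Hence $J\subset E\fS+I$. We have $\pi(I)=0$. We also have $\sigma(I)\subset p^2S$, because $v_p(n!)\le (n-1)/2\le n-2$ for $n\ge p\ge3$. Choose $s\in\fS$ with $c\in Es+I$, and let $c_1$ be the reduction of $s$.\endproof

\subsection{Dieudonn\'e crystals}

Let $X$ be a $p$-divisible group over a scheme on which $p$ is nilpotent. We use three facts about its Dieudonn\'e crystal (\cite{BBM}, 3.3.10, 3.3.5, and 4.2.14).

\begin{itemize}
\item[(D1)] $\DD(X)$ is a crystal of finite locally free modules. It is contravariant in $X$ and compatible with base change.
\item[(D2)] Its value on the base contains the module $\omega_X$ of invariant differentials, functorially and as a local direct summand.
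\item[(D3)] Over a perfect field $\kappa$, its value on $W(\kappa)$ is the classical Dieudonn\'e module, up to a Frobenius twist. Thus the cokernel of Frobenius has length $\dim X$, and a homomorphism $\gamma$ has trivial kernel if and only if $\DD(\gamma)$ is surjective modulo $p$.
\end{itemize}

For $X$ over $R_0$, let $P_X$ be the value of $\DD(X)$ on $S$, that is, the limit of its values on the rings $S/p^nS$. It is a finite free $S$-module, and $\omega_X\subset P_X/JP_X$. The Frobenius homomorphism of $X$ modulo $p$ induces a functorial linear map $F_X:P_X^{(\sigma)}\to P_X$.

\begin{lemma}\label{Le2}
Let $\gamma:X\to Y$ be a homomorphism of $p$-divisible groups over $R_0$. In suitable bases, the matrix $\Gamma$ of $\DD(\gamma):P_Y\to P_X$ has blocks $a,b,c,d$ such that $c$ has entries in $J$ and the matrices
\[
\Gamma=\begin{pmatrix}a&b\\ c&d\end{pmatrix}
\quad\text{and}\quad
\Gamma'=\begin{pmatrix}\sigma(a)&p\,\sigma(b)\\ \sigma(c)/p&\sigma(d)\end{pmatrix}
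\]
are equivalent over $S$.
\end{lemma}
{\bf Proof.} The universal deformation ring of $X_k$ is a power series ring over $W$ (\cite{I}, Corollary 4.8). So $X$ lifts to $\fS$, and hence to a $p$-divisible group $\tilde X$ over $S$. By (D1) and (D2) we can write $P_X=L\oplus L'$ with $L=\omega_{\tilde X}$. The Frobenius homomorphism of $\tilde X$ modulo $p$ is zero on differentials, so $F_X(L^{(\sigma)})\subset pP_X$. Therefore
\[
F_X=\Psi_X\circ\diag(p,1)
\]
for a linear map $\Psi_X:L^{(\sigma)}\oplus L'^{(\sigma)}\to P_X$. The rank of $L$ is $\dim X$, and by (D3) this is also the valuation of $\epsilon(\det F_X)$. Hence $\det\Psi_X$ is a unit.

Decompose $P_Y$ in the same way and choose adapted bases. Modulo $J$, the map $\DD(\gamma)$ sends $\omega_Y$ into $\omega_X$, so $c$ has entries in $J$. Finally, the relation $\Gamma F_Y=F_X\sigma(\Gamma)$ can be rewritten as $\Gamma\Psi_Y=\Psi_X\Gamma'$.\endproof

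\section{Morphisms between Dieudonn\'e modules}

We also write $\sigma$ for the Frobenius of $\Lambda$. It is faithfully flat, and $k^{(\sigma)}=\Lambda/(T_1^p,T_2^p)$. So the functor $M\mapsto M^{(\sigma)}$ is exact and multiplies lengths, finite or infinite, by $p^2$. It takes the submodule $\eta^iM$ to $\eta^{pi}M^{(\sigma)}$.

\begin{lemma}\label{Le3}
Let $p\ge3$. Let $N$ and $C$ be finitely generated $\Lambda$-modules such that:

\medskip
{\bf (i)} $N/\eta N$ has finite length;

\smallskip
{\bf (ii)} $N/\eta^pN\cong C^{(\sigma)}/\eta^pC^{(\sigma)}$;

\smallskip
{\bf (iii)} multiplication by $\eta$ on $N$ is a composite of $\Lambda$-linear maps $N\to C\to N$.

\medskip\noindent
Then $N=0$.
\end{lemma}
{\bf Proof.} {\it Step 1: $\eta C=0$.} By (i) and (ii), the module $(C/\eta C)^{(\sigma)}$ has finite length, and hence so has $C/\eta C$. Thus $N$, $C$, and $C^{(\sigma)}$ are finitely generated over the complete discrete valuation ring $k[[\eta]]$. If $M$ is one of them, then
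\[
\nu_i(M):=\length(\eta^iM/\eta^{i+1}M)
\]
is the minimal number of generators of $\eta^iM$ over $k[[\eta]]$. Over a discrete valuation ring, passing to a subquotient does not increase the number of generators. So $\nu_i(M)$ is non-increasing in $i$. Moreover $\nu_2(N)\le\nu_1(C)$, since $\eta^2N$ is a subquotient of $\eta C$ by (iii). As $p\ge 3$, (ii) gives $\nu_2(C^{(\sigma)})=\nu_2(N)$. Therefore
\[
p^2\nu_1(C)=\sum_{i=p}^{2p-1}\nu_i(C^{(\sigma)})\le p\,\nu_2(C^{(\sigma)})=p\,\nu_2(N)\le p\,\nu_1(C).
\]
Hence $\nu_1(C)=0$, and $\eta C=0$ by Nakayama's lemma.

\smallskip
{\it Step 2: $C=0$.} Now $C$ has finite length, $\eta^pC^{(\sigma)}=0$, and $\eta^2N=0$. So (ii) reads $N\cong C^{(\sigma)}$.

The socle of the ring $k^{(\sigma)}$ is spanned by $T_1^{p-1}T_2^{p-1}$. By (\ref{hyp}) it does not contain $\eta$, so $\length(\eta k^{(\sigma)})\ge2$. For an exact sequence $0\to M_1\to M_2\to M_3\to0$, the kernel of the surjection $\eta M_2\to\eta M_3$ contains $\eta M_1$, so that
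\[
\length(\eta M_2)\ge\length(\eta M_1)+\length(\eta M_3).
\]
A composition series of $C$ induces a filtration of $C^{(\sigma)}$ with $\length(C)$ quotients, each isomorphic to $k^{(\sigma)}$. Using (iii) for the last inequality, we obtain
\[
2\length(C)\le\length(\eta C^{(\sigma)})=\length(\eta N)\le\length(C).
\]
Thus $C=0$ and $N=0$.\endproof

\begin{prop}\label{P1}
Let $p$ be arbitrary, and let $\gamma:X\to Y$ be a homomorphism of $p$-divisible groups over $R_0$. Assume that the fibre of $\gamma$ at each point of $U_0$ of characteristic $p$ has trivial kernel. Then $\gamma_k$ has trivial kernel.
\end{prop}
{\bf Proof.} We use the notation of Lemma \ref{Le2}. Let $Q$ be the cokernel of $\Gamma$ over $R_0/pR_0$. By (D1) and (D3), the support of $Q$ consists of the points at which the geometric fibre of $\gamma$ has a non-trivial kernel. So $Q$ has finite length, and we must show that $Q=0$.

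Let $p=2$. Then $c=0$ and $S/2S=R_0/2R_0=k[[T]]$. Let $Q_a$ and $Q_d$ be the cokernels of $a$ and $d$ over this ring. As $\Gamma$ is block triangular, there is an exact sequence $Q_a\to Q\to Q_d\to0$. As $\Gamma'\equiv\diag(\sigma(a),\sigma(d))\bmod 2$, we also have $Q\cong(Q_a\oplus Q_d)^{(\sigma)}$. The Frobenius of $k[[T]]$ doubles lengths, so
\[
\length(Q)=2\length(Q_a\oplus Q_d)\ge2\length(Q).
\]
Hence $Q=0$.

Let $p\ge3$. Lift $\pi(a),\pi(b),\pi(d)$ to matrices $a_1,b_1,d_1$ over $\Lambda$, and let $c_1$ be obtained by applying Lemma \ref{Le1} to the entries of $c$. Let $N$ and $C$ be the cokernels over $\Lambda$ of
\[
\Gamma_N=\begin{pmatrix}a_1&b_1\\ \eta c_1&d_1\end{pmatrix}
\quad\text{and}\quad
\Gamma_C=\begin{pmatrix}a_1&\eta b_1\\ c_1&d_1\end{pmatrix}.
\]
We check the hypotheses of Lemma \ref{Le3}. The matrix $\Gamma_N$ lifts $\pi(\Gamma)$, so $N/\eta N=Q$ and (i) holds. Over $\Lambda/\eta^p\Lambda$ we have
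\[
\pi(\Gamma')=\begin{pmatrix}\sigma(a_1)&0\\ \pi(u)\sigma(c_1)&\sigma(d_1)\end{pmatrix}
=\diag(1,\pi(u))\;\sigma(\Gamma_C)\;\diag(1,\pi(u)^{-1}).
\]
As $\pi(\Gamma)$ and $\pi(\Gamma')$ are equivalent, (ii) holds. The identities
\[
\diag(\eta,1)\,\Gamma_N=\Gamma_C\,\diag(\eta,1),\qquad
\diag(1,\eta)\,\Gamma_C=\Gamma_N\,\diag(1,\eta)
\]
define maps $N\to C\to N$ with composite $\eta$, so (iii) holds. Thus $N=0$ and $Q=0$.\endproof

\section{Extending monomorphisms and $p$-divisible groups}

\subsection{Finite flat group schemes}

\begin{prop}\label{P2}
Let $\beta:H\to H'$ be a homomorphism of finite flat group schemes over $R_0$. If $\beta$ is a closed immersion over $U_0$, then it is a closed immersion.
\end{prop}
{\bf Proof.} By a theorem of Raynaud (\cite{BBM}, Theorem 3.1.1), a finite flat group scheme over a local ring embeds in an abelian scheme, and hence in a $p$-divisible group. Choose embeddings $\iota:H\to X$ and $H'\subset X'$ into $p$-divisible groups over $R_0$. Then $(\iota,\beta):H\to X\times X'$ is a closed immersion, and $Y=(X\times X')/H$ is a $p$-divisible group.

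Let $\gamma:X\to Y$ be induced by the inclusion of the first factor. Its kernel is $\iota(\ker\beta)$, and this remains true after any base change. By Proposition \ref{P1}, $\beta_k$ has trivial kernel. So $\beta_k$ is a closed immersion, and by Nakayama's lemma so is $\beta$.\endproof

\subsection{Proof of Theorem \ref{T1} (a)}

Let $\dim R=2$. The surjection $\hat R\to R_0$ between domains of dimension $2$ is an isomorphism, so $R_0$ is faithfully flat over $R$. The closed fibre of $\Spec R_0\to\Spec R$ has dimension $0$, so $U_0$ is the inverse image of $U$. By faithfully flat descent, Proposition \ref{P2} holds for $(R,U)$ as well.

The sections of a vector bundle on $U$ form a finite reflexive $R$-module, which is free because $R$ is regular of dimension $2$. So restriction from $\Spec R$ to $U$ is a tensor equivalence on vector bundles. It is therefore an equivalence on finite flat group schemes.

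Let $X$ be a $p$-divisible group over $U$, and let $H_n$ be the extension of $X[p^n]$ to $\Spec R$. The induced maps $H_n\to H_{n+1}$ are closed immersions by Proposition \ref{P2}. Multiplication by $p^n$ on $H_{n+1}$ factors as
\[
H_{n+1}\to H_{n+1}/H_n\xrightarrow{\ \sim\ }H_1\to H_{n+1},
\]
because it does so over $U$. The last arrow is a closed immersion, so $H_{n+1}[p^n]=H_n$. Thus the $H_n$ form a $p$-divisible group extending $X$. Its uniqueness follows from the same equivalence of categories.\endproof

\section{Extending abelian schemes}

Let $R$ be as in Theorem \ref{T1}, of any dimension. As $R\to\hat R$ is flat and the two rings have the same dimension, its closed fibre has dimension $0$. So the local homomorphism $R\to R_0$ induces a morphism $U_0\to U$.

\subsection{Reduction to dimension 2}

\begin{lemma}\label{Le4}
Let $f:U\to\cM$ be a morphism to a separated scheme. If the composite $U_0\to U\to\cM$ extends to $\Spec R_0$, then $f$ extends to $\Spec R$.
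\end{lemma}
{\bf Proof.} As $R_0$ is local, the image of $\Spec R_0$ lies in an affine open subscheme $\mathcal N$ of $\cM$. Since $H^0(U,\mathcal O_U)=R$, it suffices to show that $f(U)\subset\mathcal N$. Suppose not, and let $\fp$ be a generic point of the closed subset $U\setminus f^{-1}(\mathcal N)$ of $U$. The inverse image of $\mathcal N$ in $\Spec R_\fp$ is the punctured spectrum, and it is affine because $\cM$ is separated. This forces $\dim R_\fp\le1$, since otherwise its ring of functions would be $R_\fp$. As $R$ is factorial, $\fp=rR$ for some $r\in\fm$. By Krull's principal ideal theorem, the image of $r$ in $R_0$ vanishes at a point of $U_0$. The image of this point in $U$ is a specialization of $\fp$, so it lies outside $f^{-1}(\mathcal N)$. This contradicts the choice of $\mathcal N$.\endproof

\subsection{The moduli morphism}

Let $A$ be an abelian scheme over $U$. As $U$ is normal and noetherian, $A$ is projective (\cite{R}, Chapter XI, Theorem 1.4). Fix a polarization $\lambda$ of $A$ and a large prime $\ell\ne p$. By Zariski--Nagata purity (\cite{Gr}, Expos\'e X, Theorem 3.4), a regular local scheme of dimension at least $2$ has the same finite \'etale covers as its punctured spectrum. So $A[\ell]$ extends to a finite \'etale group scheme $\mathcal E$ over $R$.

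Over locally noetherian $R$-schemes, consider triples $(B,\mu,\alpha)$. Here $(B,\mu)$ is a polarized abelian scheme of the same dimension and degree as $(A,\lambda)$, and $\alpha$ is an isomorphism from $B[\ell]$ to the pullback of $\mathcal E$. Such triples have no non-trivial automorphisms and satisfy \'etale descent. Over a finite \'etale Galois cover of $\Spec R$ which makes $\mathcal E$ constant, they are classified by Mumford's quasi-projective fine moduli scheme (\cite{MFK}, Theorem 7.9). By Galois descent, they are classified over $R$ by a separated scheme $\cM$ of finite type. The triple $(A,\lambda,\mathrm{id})$ defines an $R$-morphism $f:U\to\cM$.

\begin{prop}\label{P3}
The composite $f_0:U_0\to U\to\cM$ extends to $\Spec R_0$.
\end{prop}
{\bf Proof.} Let $A_0$ be the pullback of $A$ to $U_0$. By Theorem \ref{T1} (a) for the ring $R_0$, the group $A_0[p^\infty]$ extends to a $p$-divisible group $X$ over $R_0$. View $f_0$ as a section over $U_0$ of $\cM_0=\cM\otimes_RR_0$, and let $Z\subset\cM_0$ be the reduced closure of its image. It is an integral scheme whose function field is the field of fractions $K$ of $R_0$.

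We first find a point of $Z$ above $\fm_0$. The ring $V=R_0/T_1R_0$ is a discrete valuation ring whose generic point lies in $U_0$. By purity, and because $R_0$ is strictly henselian, all the groups $A_0[\ell^n]$ are constant. By the N\'eron--Ogg--Shafarevich criterion (\cite{BLR}, Section 7.4, Theorem 5), the fibre of $A_0$ at the generic point of $\Spec V$ extends to an abelian scheme over $V$. Its polarization and level structure extend with it. We get a morphism $\Spec V\to\cM_0$, which takes the closed point to a $k$-rational point $z\in Z$.

Put $D=\mathcal O_{Z,z}$, so that $R_0\subset D\subset K$. It suffices to prove that $D=R_0$. Indeed, $\Spec D\to\cM$ then agrees with $f_0$ at the generic point, and hence on $U_0$.

Let $O$ be the normalization of the quotient of the completion $\hat D$ by a minimal prime. It is finite over $\hat D$, and it is a complete normal local domain with residue field $k$. The map $D\to O$ is injective because $\hat D$ is flat over $D$. Let $(B,\mu,\alpha)$ be the triple defined by $\Spec O\to\cM_0$. The groups $B[p^\infty]$ and $X_O$ have the same generic fibre. Over a normal noetherian domain of generic characteristic $0$, passage to the generic fibre is fully faithful on $p$-divisible groups (\cite{T}, Theorem 4). Hence $B[p^\infty]\cong X_O$.

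Let $O'$ be a non-zero artinian quotient of the $k$-algebra $O/\fm_0O$. Then $B_{O'}[p^\infty]\cong X_k\otimes_kO'$ is the trivial deformation of its special fibre. By the Serre--Tate theorem (\cite{Ka}, Theorem 1.2.1), deforming $B_k$ is equivalent to deforming $B_k[p^\infty]$. So $B_{O'}$ is the trivial deformation of $B_k$. By rigidity, $\mu$ and $\alpha$ over $O'$ are determined by their special fibres, so they are constant too. Thus $\Spec O'\to\cM_0$ factors through $z:\Spec k\to\cM_0$. In other words, the maximal ideal $\fm_D$ of $D$ maps to zero in $O'$.

As $O'$ is arbitrary, Krull's intersection theorem gives $\fm_DO\subset\fm_0O$. So $O/\fm_0O$ has finite dimension over $k$. Since $R_0$ is complete, $O$ is a finite $R_0$-module. Hence $D$ is integral over the normal ring $R_0$, and $D=R_0$.\endproof

\subsection{Proof of Theorem \ref{T1} (b)}

By Proposition \ref{P3} and Lemma \ref{Le4}, $f$ extends to a morphism $\Spec R\to\cM$. The pullback of the universal abelian scheme extends $A$. The extension is unique up to a unique isomorphism, because homomorphisms between abelian schemes over a normal noetherian base extend uniquely from any dense open subscheme (\cite{FC}, Chapter I, Proposition 2.7).\endproof

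\end{document}
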